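\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\balance}{balance}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{A short solution of Milnor's cartography problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Anton Petrunin's theorem: no convex region on the sphere is harder to map to the plane than the round disk of the same area.
\end{abstract}

\section{Introduction}

Denote by $\Sph$ the unit sphere and by $D_\rho$ a round disk in it of radius $\rho\in(0,\pi)$.
We write $|x-y|$ for the distance, geodesic on the sphere and Euclidean in the plane.
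The \emph{distortion ratio} of a bi-Lipschitz map is the product of the Lipschitz constants of the map and of its inverse.

John Milnor \cite{milnor} showed that the least distortion ratio of a map $D_\rho\to\RR^2$ is $\tfrac{\rho}{\sin\rho}$, and asked whether a convex region of the same area can be any worse.
The question was recently settled by Anton Petrunin \cite{petrunin}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\Sph$ be a closed convex set with $\area\Omega=\area D_\rho$.
Then there is a map $f\colon\Omega\to\RR^2$ such that
\[|x-y|\le|f(x)-f(y)|\le\tfrac{\rho}{\sin\rho}\cdot|x-y|\]
for all $x,y\in\Omega$.
\end{theorem}

Petrunin cuts $\Omega$ into thin balanced slices and develops the tree of cuts in the plane.
Most of his work goes into extending this map across the slices: he bounds their size, foliates them by chords, and estimates the Jacobi fields of the foliation.

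We show that no extension is needed.
The cuts can be made to pass thru any given finite set of points (\ref{prop:cut}), and the development of the border of \emph{any} balanced slice, thin or not, already has the right Lipschitz constant (\ref{prop:stretch}).
This proves the theorem on finite subsets, which is enough.

The balance condition, cutting by continuity, the development of the cuts, and the use of a $1$-Lipschitz left inverse are taken from \cite{petrunin}, where the slicing is traced back to Gary Lawlor \cite{lawlor}.
The new steps are the cut thru a prescribed interior point and the direct estimate for chords.
The latter uses a maximum principle for pairs of points, a device familiar from Gerhard Huisken's distance comparison \cite{huisken}.
No result of these papers is assumed.

\section{Balanced slices}

All spherical polygons below are convex, have nonempty interior, and lie in an open hemisphere; the angle at a vertex is less than $\pi$.
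The \emph{turn} of an arc of the boundary is the sum of the exterior angles at its inner vertices.
If a polygon $P$ is bounded by one side and an arc of turn $\tau$, and $\phi,\psi$ are its angles at the ends of that side, then the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\phi+\psi=\tau+\area P.
\end{equation}
In the plane the same holds without the area term.

A \emph{slice} is a spherical polygon $K$ whose boundary is divided by two vertices $l$ and $r$, the \emph{corners}, into a \emph{borderline} $\beta$ and a \emph{coastline}.
Its \emph{opening} $\gamma(K)$ is $\pi$ minus the turn of $\beta$.
In Sections 2--5 we fix $\rho\in(0,\tfrac\pi2)$.
Set
\[\balance K=\area K-(1-\cos\rho)\cdot\gamma(K),\]
and call $K$ \emph{balanced} if this number vanishes.
In that case $\gamma(K)>\area K>0$.

Let $K$ be balanced.
Draw a plane polygonal line with the same edge lengths and oriented angles as $\beta$, and prolong its first and last edges to half-lines.
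The turn is less than $\pi$, so the result bounds a convex region $\tilde K\subset\RR^2$.
We get two maps that preserve lengths of curves,
\[f\colon\beta\to\partial\tilde K\qquad\text{and}\qquad b\colon\partial\tilde K\to\Sph,\qquad b\circ f=\mathrm{id}_\beta.\]
Here $f$ is the development of $\beta$, and $b$ sends the two half-lines along the great circles that continue the end edges of $\beta$.

\section{Cutting}

A \emph{cut} of $K$ is a segment $[p,q]$ with $p$ on the borderline and $q$ on the coastline, neither of them a corner.
It divides $K$ into two slices: $L$ with corners $l,q$ and $R$ with corners $q,r$.
The borderline of each consists of $[p,q]$ and a part of $\beta$.
The angles of $L$ and $R$ at $p$ add up to that of $K$, so
\[\gamma(L)+\gamma(R)=\gamma(K)\qquad\text{and}\qquad\balance L+\balance R=\balance K.\]
All these quantities depend continuously on the cut, also when $p$ passes a vertex.

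Suppose that $L$ and $R$ are balanced.
Draw the half-line from $f(p)$ that makes the same angles with $\partial\tilde K$ as the cut makes with $\beta$.
Since $\gamma(L)$ and $\gamma(R)$ are positive, its direction lies strictly between those of the two infinite sides of $\tilde K$.
Hence this half-line divides $\tilde K$ into $\tilde L$ and~$\tilde R$.

\begin{proposition}\label{prop:cut}
Let $K$ be a balanced slice, and let $F\subset K\setminus\beta$ be a nonempty finite set that includes all vertices of $K$ not on $\beta$.
Then some cut divides $K$ into two balanced slices and either contains a point of $F$ or separates two points of $F$.
\end{proposition}

\begin{proof}
Since $\balance R=-\balance L$, it suffices to find a connected family of cuts in the required position on which $\balance L$ changes sign.

Suppose $F$ meets the coastline; let $v$ and $w$ be its first and last points there, counting from $l$.
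Take all cuts with $q$ on the coastline between $v$ and $w$, inclusive.
If $q=v$ and $p\to l$, then $L$ is the triangle $lpv$.
Its area tends to $0$, while its opening, the angle at $p$, tends to the exterior angle of $K$ at $l$, which is positive.
So $\balance L<0$ for $p$ near $l$.
By symmetry, $\balance R<0$ if $q=w$ and $p$ is near $r$.

Otherwise the coastline is the segment $[l,r]$, and $F$ lies in the interior of $K$.
Fix $z\in F$ and take all cuts thru $z$; there is one for each inner point $q$ of $[l,r]$.
As $q\to l$, the angle of $L$ at $q$ tends to $\pi-\measuredangle zlr$, while its angle at $l$ is constant and greater than $\measuredangle zlr$.
So for $q$ near $l$ these two angles add up to more than $\pi$.
By \eqref{eq:GB}, $\gamma(L)<\area L$, and therefore $\balance L>0$.
By symmetry, $\balance R>0$ for $q$ near $r$.
\end{proof}

\section{Chord estimates}

Let $K$ be a balanced slice with opening $\gamma$.
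Given $x,y\in\beta$, set
\[d=|x-y|,\qquad \tilde d=|f(x)-f(y)|,\]
and let $A$ be the area enclosed by $[x,y]$ and the arc of $\beta$ between $x$ and $y$.
Since $A\le\area K$, we can write
\[A=\gamma\cdot(1-\cos s),\qquad 0\le s\le\rho.\]
Thus $s$ is the radius of a spherical sector with angle $\gamma$ and area $A$.
The circular arc of this sector has length $\gamma\cdot\sin s$, and polar coordinates stretch it to $\gamma\cdot s$.
We will see that our chord is at least as long as this arc and gains no more length.

If the arc of $\beta$ is straight, then $s=0$ and $\tilde d=d$.
If not, it bounds together with $[x,y]$ a polygon $P\subset K$; denote by $\phi$ and $\psi$ the angles of $P$ at $x$ and $y$.

\begin{lemma}\label{lem:chord}
If the arc is not straight, then $\phi+\psi<\pi$ and $d\ge\gamma\cdot\sin s$.
\end{lemma}

\begin{proof}
Set $\delta=\pi-\phi-\psi$.
The arc has turn at most $\pi-\gamma$, so \eqref{eq:GB} gives $A+\delta\ge\gamma$.
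Since $\gamma>A$, we get $\delta>0$.

By convexity, $P$ lies in the triangle with base $[x,y]$ and base angles $\phi$ and $\psi$.
If $\theta$ is the third angle of this triangle, then its area is $\theta-\delta$; hence $A+\delta\le\theta$.
The law of cosines for angles,
\[\cos\theta=\cos(\pi-\phi)\cdot\cos\psi+\sin(\pi-\phi)\cdot\sin\psi\cdot\cos d,\]
says that $\theta$ is the distance between two points of $\Sph$ with colatitudes $\pi-\phi$ and $\psi$ and with longitudes differing by $d$.
Joining them by a path on which both coordinates change linearly, we get $\theta^2\le\delta^2+d^2$.
Therefore
\[(\gamma\cdot\sin s)^2=A\cdot(2\gamma-A)\le A\cdot(A+2\delta)=(A+\delta)^2-\delta^2\le d^2.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:stretch}
The map $f\colon\beta\to\partial\tilde K$ is $\tfrac{\rho}{\sin\rho}$-Lipschitz.
\end{proposition}

\begin{proof}
It suffices to show that the continuous function
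\[G(x,y)=\tilde d-d-\gamma\cdot(s-\sin s)\]
is nonpositive on $\beta\times\beta$.
Indeed, for $s>0$ the lemma then gives
\[\tilde d\le d+\tfrac{d}{\sin s}\cdot(s-\sin s)=\tfrac{s}{\sin s}\cdot d\le\tfrac{\rho}{\sin\rho}\cdot d.\]

Assume that $G$ has a positive maximum at $(x,y)$; then the arc is not straight.
Its development and the chord $[f(x),f(y)]$ bound a convex plane polygon.
Write the angles of this polygon at $f(x)$ and $f(y)$ as $\phi-2\alpha_1$ and $\psi-2\alpha_2$.
The two arcs have the same turn, so $\alpha_1+\alpha_2=\tfrac A2$ by \eqref{eq:GB}.

Move $x$ along the arc toward $y$ with unit speed.
The chord rotates about $y$ with angular speed $\tfrac{\sin\phi}{\sin d}$, so the initial derivatives are
\[d'=-\cos\phi,\qquad \tilde d'=-\cos(\phi-2\alpha_1),\qquad A'=-(1-\cos d)\cdot\tfrac{\sin\phi}{\sin d}=-\tan\tfrac d2\cdot\sin\phi.\]
Also, $\gamma\cdot(s-\sin s)'=\tan\tfrac s2\cdot A'$.
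Thus the inequality $G'\le0$ reads
\[\cos(\phi-2\alpha_1)-\cos\phi\ge k\cdot\sin\phi,\qquad\text{where}\quad k=\tan\tfrac s2\cdot\tan\tfrac d2>0.\]
In particular, $0<\alpha_1<\tfrac\pi2$.
The left side equals $2\sin^2\alpha_1\cdot\sin\phi\cdot(\cot\alpha_1-\cot\phi)$.
Applying the same argument to $y$, we get
\[\cot\alpha_1-\cot\phi\ge\frac{k}{2\sin^2\alpha_1}\qquad\text{and}\qquad\cot\alpha_2-\cot\psi\ge\frac{k}{2\sin^2\alpha_2}.\]
Since $\phi+\psi<\pi$, we have $\cot\phi+\cot\psi>0$.
Adding up and using the inequality of arithmetic and geometric means, we obtain
\[\frac{\sin(\alpha_1+\alpha_2)}{\sin\alpha_1\cdot\sin\alpha_2}=\cot\alpha_1+\cot\alpha_2>\frac{k}{\sin\alpha_1\cdot\sin\alpha_2}.\]
Hence $k<\alpha_1+\alpha_2=\tfrac A2$.
But the lemma gives $k\ge\tan\tfrac s2\cdot\tfrac12\cdot\gamma\cdot\sin s=\tfrac A2$, a contradiction.
\end{proof}

The opposite estimate is a version of the arm lemma on a growing sphere \cite{abel}.
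Its proof is the computation behind Berger's comparison theorem \cite{berger}; it amounts to the backbone map of \cite{petrunin} for a family of parallel half-lines.

\begin{proposition}\label{prop:short}
The map $b\colon\partial\tilde K\to\Sph$ is $1$-Lipschitz.
\end{proposition}

\begin{proof}
The turn of $\partial\tilde K$ is less than $\pi$, so in suitable coordinates $\partial\tilde K$ is the graph of a piecewise linear function $h$.
The curve $c(t)=b(t,h(t))$ has the same edge lengths and oriented angles as this graph.
Hence there is a parallel orthonormal frame $e_1,e_2$ along $c$ such that $c'=e_1+h'\cdot e_2$.
Viewing $c$, $e_1$, $e_2$ as orthonormal vectors in $\RR^3$, we have $e_2'=-h'\cdot c$.

Given $t_0<t_1$, let $g$ be the affine function that agrees with $h$ at $t_0$ and $t_1$, and set $u=g-h$.
The spherical curve $\hat c=\cos u\cdot c+\sin u\cdot e_2$ joins $c(t_0)$ to $c(t_1)$, and
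\[\hat c'=\cos u\cdot e_1+g'\cdot(\cos u\cdot e_2-\sin u\cdot c).\]
Its speed is at most $\sqrt{1+(g')^2}$, so it is no longer than the segment from $(t_0,h(t_0))$ to $(t_1,h(t_1))$.
\end{proof}

\section{Gluing}

\begin{observation}\label{obs:glue}
Let a spherical polygon or a convex plane region be divided into two convex parts by a segment, half-line, or line $C$.
Suppose that two $\Lambda$-Lipschitz maps are defined on subsets of the respective parts, both subsets contain $C$, and the maps agree on $C$.
Then their union is $\Lambda$-Lipschitz.
\end{observation}

Indeed, every segment from one part to the other meets $C$.

\begin{proposition}\label{prop:extend}
Let $F$ be a finite subset of a balanced slice $K$.
Then $f$ and $b$ extend to a $\tfrac{\rho}{\sin\rho}$-Lipschitz map $f\colon X\to Y$ and a $1$-Lipschitz map $b\colon Y\to\Sph$ with $b\circ f=\mathrm{id}_X$, where
\[\beta\cup F\subset X\subset K\qquad\text{and}\qquad\partial\tilde K\subset Y\subset\tilde K.\]
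\end{proposition}

\begin{proof}
We may assume that $F$ misses $\beta$ and includes all vertices of $K$ not on $\beta$.
We use induction on the size of such $F$.
If $F$ is empty, apply \ref{prop:stretch} and \ref{prop:short}.

Otherwise take the cut $[p,q]$ given by \ref{prop:cut}.
The set $(F\cap L)\setminus[p,q]$ is smaller than $F$ and satisfies the same assumption in $L$; likewise for $R$.
The induction hypothesis gives a pair of maps for $L$ and a pair for $R$.
The two maps $f$ agree on $[p,q]$, and the two maps $b$ agree on the half-line $\tilde L\cap\tilde R$.
Glue them by \ref{obs:glue}.
\end{proof}

\section{Assembling the proof}

\begin{proof}[Proof of \ref{thm:main}]
The convex set $\Omega$ lies in a closed hemisphere and is the closure of its interior.
Let $F$ be a finite subset of the interior that does not lie on a great circle.
Its convex hull $Q\subset\Omega$ is a polygon in an open hemisphere, so $\area Q=2\pi\cdot(1-\cos\rho_0)$ for some $\rho_0\le\rho$ with $\rho_0<\tfrac\pi2$.

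Bisect the area of $Q$ by a chord, and take this chord as the borderline of both halves.
Each half has opening $\pi$, so it is balanced with respect to $\rho_0$.
The corresponding plane regions can be taken to be complementary half-planes.
Apply \ref{prop:extend} to both halves and glue by \ref{obs:glue} once more.
For $x,y\in F$ we get
\[|x-y|=|b(f(x))-b(f(y))|\le|f(x)-f(y)|\le\tfrac{\rho_0}{\sin\rho_0}\cdot|x-y|\le\tfrac{\rho}{\sin\rho}\cdot|x-y|.\]

Now choose a dense sequence $x_1,x_2,\dots$ in the interior of $\Omega$.
For each large $n$ we have a map $f_n$ on $\{x_1,\dots,x_n\}$ that satisfies the required inequalities, and we may assume that $f_n(x_1)=0$.
A diagonal subsequence converges at every $x_i$.
Its limit satisfies the same inequalities and extends to $\Omega$ by continuity.
\end{proof}

\section{Remarks}

The argument never examines the shape of a slice.
It uses only two properties of the balance: it is additive under cuts, and a sub-arc of a borderline has no greater turn and encloses no greater area than the whole slice.
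For this reason the constant is exact on every finite set, and the auxiliary radius $\rho+\varepsilon$ of \cite{petrunin} does not appear.

The exercises at the end of \cite{petrunin}, on strict inequality and on nonconvex domains, are not addressed here.

\end{document}
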